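\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Distinct distances between two curves in $\R^d$---a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_1,\gamma_2$ be arbitrary irreducible algebraic curves of constant degree in $\R^d$. We show that any $m$ points on $\gamma_1$ and $n$ points on $\gamma_2$, with $m,n$ larger than the degrees, span $\Omega(m^{3/4}n^{3/4})$ distinct distances, unless the pair of curves belongs to one of four explicit families. Every pair in these families admits sets with at most $m+n-1$ distances. This removes all the geometric hypotheses from a theorem of Baer-Erenfeld and Raz, and removes the terms $m^2,n^2$ from the unbalanced bound of Solymosi and Zahl. Baer-Erenfeld and Raz conjectured that, among curves not contained in hyperplanes, only algebraic helices can be exceptional. We prove that this is true for $d=2$ and for every odd $d$, and false for every even $d\ge4$. We also list the exceptional pairs in $\R^3$, which solves a problem of Aldape, Liu, Pylypovych, Sheffer, and Vo.
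\end{abstract}

\section{Introduction}
In 1946 Erd\H os~\cite{Erd} asked how few distinct distances $n$ points in the plane can determine. His grid construction gives $O(n/\sqrt{\log n})$, and Guth and Katz~\cite{GK} proved the lower bound $\Omega(n/\log n)$.

Many more distances are forced when the points are confined to curves. Answering a question of Purdy, Elekes and R\'onyai~\cite{ER} showed that two $n$-point sets, on two lines that are neither parallel nor orthogonal, span superlinearly many distances. The bound was raised to $\Omega(n^{5/4})$ by Elekes~\cite{El} and to $\Omega(n^{4/3})$ by Sharir, Sheffer, and Solymosi~\cite{SSS}. For sets of sizes $m$ and $n$, Solymosi and Zahl~\cite{SZ} obtained
\begin{equation}\label{eq:SZ}
\Omega\big(\min\{m^{3/4}n^{3/4},\,m^2,\,n^2\}\big).
\end{equation}
Pach and De Zeeuw~\cite{PdZ} treated two arbitrary algebraic curves in the plane, where concentric circles are the only new exception.

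For a single curve in $\R^d$, Charalambides~\cite{Char} and Raz~\cite{Raz} proved superlinear bounds unless the curve is an \emph{algebraic helix}. This means a line, or an algebraic curve congruent to one of the form $(\rho_1\cos\lambda_1t,\rho_1\sin\lambda_1t,\dots,\rho_k\cos\lambda_kt,\rho_k\sin\lambda_kt,0,\dots,0)$. For two curves in $\R^3$, the exceptional pairs of circles were determined by Mathialagan and Sheffer~\cite{MS}. Aldape et al.~\cite{ALPSV} did the same for conics, for curves in parallel or perpendicular planes, and for a line and a curve. They also showed that every pair in $\R^3$ spans either linearly many or polynomially more distances, and posed the problem of finding all pairs of the first kind. In general dimension, Baer-Erenfeld and Raz~\cite[Theorem 1.1]{BER} proved the bound $\Omega(n^{3/2})$ for $m=n$, assuming that neither curve lies in a hyperplane or in a quadric surface. They conjectured~\cite[Conjecture 4.1]{BER} that the bound holds whenever neither curve lies in a hyperplane, unless both are algebraic helices.

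In this paper we determine all the exceptional pairs, in every dimension. Given curves $\gamma_1,\gamma_2\subset\R^d$, let $V_i$ be the linear span of $\gamma_i-\gamma_i$, and put
\[
N_1=V_1\cap V_2^\perp,\qquad N_2=V_2\cap V_1^\perp .
\]
An \emph{arc} of a curve is a nonconstant real-analytic map from an open interval into the curve. An irreducible curve is determined by any of its arcs. We extend the dot product bilinearly to $\C^d$.

\begin{defin}\label{def:special}
The pair $(\gamma_1,\gamma_2)$ is \emph{special} if $V_1\perp V_2$ (the \emph{orthogonal type}), or if $\gamma_1,\gamma_2$ have arcs
\begin{equation}\label{eq:form}
\alpha(x)=o_1+\sum_{k\in S}e_k(x)\,a_k+\xi(x),\qquad
\beta(y)=o_2+\sum_{k\in S}e_k(-y)\,b_k+\eta(y)
\end{equation}
of one of the three types below. Here $o_1,o_2\in\R^d$, the set $S\subset\Z\setminus\{0\}$ is finite and nonempty, $a_k\in V_1\otimes\C$, $b_k\in V_2\otimes\C$, and $\xi,\eta$ take values in $N_1,N_2$, respectively.
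\begin{itemize}
\item[(P)] \emph{Polynomial type.} $S=\{1,\dots,r\}$, $e_k(x)=x^k/k!$, and the $a_k,b_k$ are real. For some real polynomial $h$ of degree $r+1$, we have $-2a_j\cdot b_k=h^{(j+k)}(0)$ for all $j,k\in S$, and the functions $\|\alpha(x)-o_2\|^2-h(x)$ and $\|\beta(y)-o_1\|^2-h(-y)$ are constant.
\item[(E)] \emph{Exponential type.} $e_k(x)=e^{kx}$, and the $a_k,b_k$ are real. We have $a_j\cdot b_k\ne0$ if and only if $j=k$. The curve $\gamma_1$ lies on a sphere centered at $o_2$, and $\gamma_2$ lies on a sphere centered at $o_1$.
\item[(T)] \emph{Trigonometric type.} $e_k(x)=e^{ikx}$, $S=-S$, $a_{-k}=\overline{a_k}$, and $b_{-k}=\overline{b_k}$. The conditions on the products $a_j\cdot b_k$ and on the spheres are as in (E).
\end{itemize}
\end{defin}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\gamma_1,\gamma_2\subset\R^d$ be irreducible algebraic curves of degree at most $\delta$.
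\begin{enumerate}[label=(\alph*)]
\item If the pair is not special, then for all $P_1\subset\gamma_1$ and $P_2\subset\gamma_2$ of sizes $m,n>\delta$, the set $P_1\times P_2$ spans $\Omega(m^{3/4}n^{3/4})$ distinct distances. The implied constant depends only on $\delta$.
\item If the pair is special, then for all $m,n\ge1$ there are $P_1\subset\gamma_1$ and $P_2\subset\gamma_2$ of sizes $m,n$ such that $P_1\times P_2$ spans at most $m+n-1$ distinct distances.
\end{enumerate}
\end{theorem}

For $m=n$ the exponent is $3/2$, as in \cite{BER,SZ}, and we do not improve it. In the range $m^{5/3}\ll n\ll m^3$, part (a) is stronger than both \eqref{eq:SZ} and the trivial bound $\Omega(n)$, even for two lines in the plane.

The next theorem shows that the hypothesis of \cite{BER} is needed for only one of the two curves, and it decides their conjecture in every dimension. A \emph{quadric surface} is the zero set of a nonzero polynomial of degree at most two.

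\begin{theorem}\label{thm:span}
Let $d\ge2$, and let $\gamma_1,\gamma_2\subset\R^d$ be irreducible algebraic curves.
\begin{enumerate}[label=(\alph*)]
\item If at least one of the curves lies in no quadric surface, then the pair is not special.
\item Suppose that neither curve lies in a hyperplane. Then the pair is special if and only if it has type \textup{(T)} with $\xi=\eta=0$ and $|S|=d$. In particular, it is not special if $d$ is odd, or if one of the curves lies on no sphere. For $d=2$ it is special only if the curves are concentric circles.
\item For every even $d\ge4$ there is a special pair in which neither curve lies in a hyperplane and neither is an algebraic helix.
\end{enumerate}
\end{theorem}

In $\R^4$, the example in part (c) is
\[
(2\cos x,\ \sin x,\ \cos2x,\ \sin2x),\qquad(\cos y,\ 2\sin y,\ \tfrac34+\cos2y,\ \sin2y).
\]
Finally, we show that in $\R^3$ there are no exceptions beyond the constructions of \cite{ALPSV,MS}.

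\begin{theorem}\label{thm:three}
Up to rigid motions and interchanging the curves, the special pairs in $\R^3$ are exactly the following:
\begin{enumerate}[label=(\roman*)]
\item a line, and a curve in a plane orthogonal to it;
\item a line, and a curve all of whose points are at the same distance from it;
\item two circles with a common axis;
\item two circles in perpendicular planes, each plane containing the center of the other circle;
\item for some real $b,c_1,c_2$ and $\rho\neq0$, irreducible components of the two conics
\begin{gather*}
\{X_3=0,\ X_2^2=(\rho-1)X_1^2+\rho bX_1+c_1\},\\
\{X_2=0,\ X_3^2=(\rho^{-1}-1)X_1^2-bX_1+c_2\}.
\end{gather*}
\end{enumerate}
\end{theorem}

In particular, two planar curves in $\R^3$ that span few distances lie in parallel or perpendicular planes. This answers a question in \cite{ALPSV}.

\paragraph{Sketch of proof.} We first show that either the bound holds, or the curves have arcs with $\|\alpha(x)-\beta(y)\|^2=h(x-y)$. A dichotomy of this kind is also the starting point of \cite{ALPSV,BER,MS,Raz}. We prove it by applying the proximity idea of Solymosi and Zahl~\cite{SZ} to the plane curves used by Elekes~\cite{El} and Charalambides~\cite{Char}. Thus we pair nearby points on one curve with nearby \emph{distances}, rather than with nearby points on the other curve, and this gives the better unbalanced bound. A related count of consecutive elements appears in Ruzsa et al.~\cite{RSSS}.

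We then solve the functional equation directly, without the rigidity theory used in \cite{BER}. Differentiation gives $h''(x-y)=2\alpha'(x)\cdot\beta'(y)$. This is an instance of the classical Levi-Civita equation (see \cite{Sz}), so $h$ is an exponential polynomial. Since the curves are algebraic, only three kinds of exponential polynomials can occur, and they lead to the types (P), (E), and (T).

\paragraph{Organization of the paper.} Section~\ref{sec:pre} contains the counting argument and the solution of the functional equation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:span} and~\ref{thm:three} in Section~\ref{sec:cons}. Section~\ref{sec:disc} discusses a consequence for rigidity and the problems that remain open.

\section{Preliminaries and preparation for the proof}\label{sec:pre}

\subsection{Curves and semi-algebraic sets}
By a \emph{curve} we mean an infinite set $\gamma$ that is the set of real points of an irreducible algebraic curve in $\C^d$. Its degree is that of the complex curve. By B\'ezout's theorem, a polynomial of degree $e$ either vanishes on $\gamma$ or has at most $e\deg\gamma$ zeros on it. Hence a polynomial that vanishes on an arc $\alpha$ of $\gamma$ vanishes on $\gamma$. In particular, the vectors $\alpha'(x)$ span the same linear space as $\gamma-\gamma$.

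A semi-algebraic set has \emph{complexity} at most $t$ if it is described by a Boolean combination of at most $t$ polynomial equations and inequalities of degree at most $t$. We use the following standard consequences of quantifier elimination and cell decomposition~\cite{BPR,BCR}. All the bounds depend only on the complexities and the ambient dimension.
\begin{enumerate}[label=(S\arabic*)]
\item A set defined by a first-order formula of bounded length, from sets of bounded complexity, has bounded complexity.
\item A semi-algebraic set either has $O(1)$ points or contains an analytic path with nowhere vanishing derivative. A semi-algebraic subset of $\R$ is a union of $O(1)$ points and intervals.
\item A semi-algebraic subset of $\R^2$ with empty interior lies in the zero set of a nonzero polynomial of degree $O(1)$.
\item A curve of bounded degree is a union of $O(1)$ points and the images of $O(1)$ injective arcs, whose graphs are semi-algebraic of bounded complexity.
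\end{enumerate}

We also need the following form of the Szemer\'edi--Trotter theorem.

\begin{theorem}[Fox, Pach, Sheffer, Suk, and Zahl {\cite[Theorem 1.1]{FPSSZ}}]\label{thm:FPSSZ}
Let $\Pi,Q\subset\R^2$ be finite, and let $E\subset\R^2\times\R^2$ be semi-algebraic of complexity at most $t$. If the bipartite graph $E\cap(\Pi\times Q)$ contains no $K_{k,k}$, then it has $O_{t,k}(|\Pi|^{2/3}|Q|^{2/3}+|\Pi|+|Q|)$ edges.
\end{theorem}

\subsection{Functions on Cartesian products}
We write $f_1,f_2$ for the partial derivatives of a bivariate function $f$.

\begin{theorem}\label{thm:2cases}
For every $t$ there is a constant $C$ with the following property. Let $I,J$ be open intervals, and let $f:I\times J\to\R$ be a real-analytic function whose graph is semi-algebraic of complexity at most $t$. Assume that neither $f_1$ nor $f_2$ vanishes identically. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
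\item For all finite $A\subset I$ and $B\subset J$ with $|A|,|B|\ge C$, we have $|f(A\times B)|\ge C^{-1}(|A||B|)^{3/4}$.
\item On some open sub-rectangle, $f(x,y)=h(\varphi(x)-\psi(y))$, where $h,\varphi,\psi$ are real-analytic and $\varphi',\psi'$ do not vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (b) fails. Let $A,B$ be as in (a), and put $m=|A|$, $n=|B|$, and $D=f(A\times B)$. By symmetry we may assume that $m\le n$. The implied constants below depend only on $t$, and $C$ is taken large in terms of them.

By (S2) and analyticity, $f(x,\cdot)$ is constant for only $O(1)$ values of $x$. For every other $x$ it takes each value $O(1)$ times. Since $m\ge C$, we get
\begin{equation}\label{eq:trivial}
|D|=\Omega(n).
\end{equation}

\emph{Step 1: degenerate pairs.} Let $\Delta$ be the set of $(y,z)\in J^2$ for which the two functions
\[
x\mapsto f_1(x,y)f_2(x,z),\qquad x\mapsto f_1(x,z)f_2(x,y)
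\]
are linearly dependent on $I$. By (S1), $\Delta$ has bounded complexity. We claim that it has empty interior.

Otherwise, by analyticity, there are $x_0\in I$ and an interior point $(y_0,z_0)$ of $\Delta$ such that $f_1f_2$ is nonzero at $(x_0,y_0)$ and at $(x_0,z_0)$. Put $R=f_2/f_1$. For $y$ near $y_0$, the functions $R(\cdot,y)$ and $R(\cdot,z_0)$ are proportional near $x_0$. Hence
\[
R(x,y)=R(x,z_0)\,\frac{R(x_0,y)}{R(x_0,z_0)}
\]
near $(x_0,y_0)$. Choose $\varphi,\psi$ with $\varphi'(x)=1/R(x,z_0)$ and $\psi'(y)=-R(x_0,y)/R(x_0,z_0)$. Then $f_1/\varphi'+f_2/\psi'=0$, so $f$ is locally a function of $\varphi(x)-\psi(y)$. This is (b), a contradiction.

By (S3), there is an integer $\kappa=O(1)$ such that, for all but $O(1)$ values of $y$, at most $\kappa$ values of $z$ satisfy $(y,z)\in\Delta$. Remove the exceptional values from $B$, and write the remaining ones as $y_1<\dots<y_{n'}$. For each $j\le n'-\kappa-1$, choose $z_j\in\{y_{j+1},\dots,y_{j+\kappa+1}\}$ with $(y_j,z_j)\notin\Delta$. Let $Q$ be the set of the pairs $(y_j,z_j)$. Then $n/2\le|Q|\le n$.

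\emph{Step 2: a graph with many edges.} For $c\in D$, let $\iota(c)$ be its position in the increasing order of $D$. Fix $x\in A$. By (S2), $J$ splits into $O(1)$ intervals on each of which $f(x,\cdot)$ is monotone. Thus
\[
\sum_{j<n'}\big|\iota(f(x,y_{j+1}))-\iota(f(x,y_j))\big|=O(|D|).
\]
The triangle inequality then gives $\sum_{(y,z)\in Q}|\iota(f(x,y))-\iota(f(x,z))|=O(|D|)$. Hence there is $L=O(|D|/n)$ such that, for every $x\in A$, at least half of the pairs $(y,z)\in Q$ satisfy
\[
(f(x,y),f(x,z))\in\Pi:=\{(c,c')\in D^2:\ |\iota(c)-\iota(c')|\le L\}.
\]
By \eqref{eq:trivial}, we have $|\Pi|\le(2L+1)|D|=O(|D|^2/n)$.

Define
\[
\Gamma_{y,z}=\{(f(x,y),f(x,z)):\ x\in I\},
\]
and join $(y,z)\in Q$ to $(c,c')\in\Pi$ if $(c,c')\in\Gamma_{y,z}$. This relation has bounded complexity. If $(y,z)\notin\Delta$, then $f_1(\cdot,y)\not\equiv0$, so $f(\cdot,y)$ takes each value $O(1)$ times. Each edge therefore arises from $O(1)$ elements $x\in A$, and the graph has $\Omega(mn)$ edges.

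\emph{Step 3: the graph contains no large $K_{k,k}$.} By (S3), a nonzero polynomial of degree $O(1)$ vanishes on $\Gamma_{y,z}$. Since $f$ is analytic, so does one of its irreducible real factors, which we call $G_{y,z}$. For an irreducible real polynomial $G$ of bounded degree, put
\[
Y_G=\{(y,z)\in J^2\setminus\Delta:\ G\text{ vanishes on }\Gamma_{y,z}\}.
\]
We claim that $|Y_G|=O(1)$. Otherwise, by (S1) and (S2), $Y_G$ contains a path $(y(\tau),z(\tau))$ with velocity $(\dot y,\dot z)\ne(0,0)$. Differentiate the identity $G(f(x,y(\tau)),f(x,z(\tau)))=0$ with respect to $x$ and to $\tau$, and then fix $\tau$. We find that $\nabla G$, evaluated at $(f(x,y),f(x,z))$, is orthogonal to both
\[
\big(f_1(x,y),\ f_1(x,z)\big)\qquad\text{and}\qquad\big(\dot y\,f_2(x,y),\ \dot z\,f_2(x,z)\big).
\]
The gradient vanishes at only finitely many zeros of $G$, and $f(\cdot,y)$ is finite-to-one. Hence
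\[
\dot z\,f_1(x,y)f_2(x,z)-\dot y\,f_1(x,z)f_2(x,y)=0
\]
for all but finitely many $x$, and so for all $x$ by continuity. This says that $(y,z)\in\Delta$, a contradiction.

Now suppose that the graph contains $K_{k,k}$, where $k$ exceeds the square of the bound on $\deg G_{y,z}$. The polynomials $G_{y,z}$ of its $k$ vertices in $Q$ have $k$ common zeros, so by B\'ezout's theorem they are all proportional to a single $G$. Thus $k\le|Y_G|=O(1)$.

\emph{Step 4: conclusion.} Theorem~\ref{thm:FPSSZ} now gives
\[
mn=O\big(|D|^{4/3}+|D|^2/n+n\big).
\]
Since $m\ge C$, the last term can be absorbed into the left-hand side. Hence $|D|=\Omega(\min\{(mn)^{3/4},m^{1/2}n\})$. As $m\le n$, the minimum equals $(mn)^{3/4}$.
\end{proof}

\subsection{Characterization of arcs whose distance depends on a difference}
For any points $p,q,o_1,o_2\in\R^d$, expanding both sides shows that
\begin{equation}\label{eq:id}
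\|p-q\|^2=\|p-o_2\|^2+\|q-o_1\|^2-\|o_1-o_2\|^2-2(p-o_1)\cdot(q-o_2).
\end{equation}
If $\alpha,\beta$ have the form \eqref{eq:form}, then $\xi\perp V_2$ and $\eta\perp V_1$, and so
\begin{equation}\label{eq:cross}
(\alpha(x)-o_1)\cdot(\beta(y)-o_2)=\sum_{j,k\in S}(a_j\cdot b_k)\,e_j(x)e_k(-y).
\end{equation}

\begin{prop}\label{prop:diff}
Assume that $V_1\not\perp V_2$. The pair $(\gamma_1,\gamma_2)$ is special if and only if there are arcs $\alpha:I\to\gamma_1$ and $\beta:J\to\gamma_2$, and a real-analytic function $h$, such that
\begin{equation}\label{eq:diff}
\|\alpha(x)-\beta(y)\|^2=h(x-y)\qquad\text{for all }x\in I,\ y\in J.
\end{equation}
\end{prop}

\begin{proof}
We use the following expansions. For a polynomial $h$ of degree $r+1$, with $e_k$ as in (P),
\begin{equation}\label{eq:expP}
h(x-y)=h(x)+h(-y)-h(0)+\sum_{j,k=1}^r h^{(j+k)}(0)\,e_j(x)e_k(-y).
\end{equation}
For $h=c_0+\sum_{k\in S}c_ke_k$, with $e_k$ as in (E) or (T),
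\begin{equation}\label{eq:expE}
h(x-y)=c_0+\sum_{k\in S}c_k\,e_k(x)e_k(-y).
\end{equation}
Suppose that the pair has type (P), (E), or (T). In the last two cases put $c_k=-2a_k\cdot b_k$. Then \eqref{eq:id}, \eqref{eq:cross}, and the relevant expansion give \eqref{eq:diff}, after a constant is added to $h$.

Conversely, assume \eqref{eq:diff}.

\emph{Step 1: $h$ is an exponential polynomial.} Differentiating in $x$ and in $y$ gives
\begin{equation}\label{eq:LC}
h''(x-y)=2\alpha'(x)\cdot\beta'(y).
\end{equation}
The vectors $\alpha'(x)$ span $V_1$ and the vectors $\beta'(y)$ span $V_2$, so $h''\not\equiv0$. Fix $x_0\in I$. We have $h^{(k+2)}(x_0-y)=2\alpha^{(k+1)}(x_0)\cdot\beta'(y)$, and the vectors $\alpha^{(k+1)}(x_0)$, $0\le k\le d$, are linearly dependent. So $h$ satisfies a nontrivial linear differential equation with constant coefficients, and
\[
h(t)=\sum_{\lambda\in\Lambda}p_\lambda(t)e^{\lambda t},
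\]
where $\Lambda\subset\C$ is finite and the $p_\lambda$ are nonzero polynomials. We use this formula to define $h$ on all of $\R$.

\emph{Step 2: the possible exponents.} Let $\mathcal H$ be the complex span of the translates $h(\cdot-y)$, $y\in J$. This space is finite-dimensional, so it contains all the derivatives of these translates. It therefore contains $t^je^{\lambda t}$ for every $\lambda\in\Lambda$ and $0\le j\le\deg p_\lambda$. By \eqref{eq:diff}, every member of $\mathcal H$ agrees on $I$ with $g\circ\alpha$ for some polynomial $g$. Since $\gamma_1$ is an algebraic curve, any two members of $\mathcal H$ are algebraically dependent over $\C$.

The functions $t^je^{\mu t}$, for distinct pairs $(j,\mu)$, are linearly independent. Hence, for $\lambda\ne0$, the function $e^{\lambda t}$ is algebraically independent of each of $t$, $te^{\lambda t}$, and $e^{\mu t}$ with $\mu\notin\Q\lambda$. So if $\Lambda$ contains some $\lambda\neq0$, then all the polynomials $p_\mu$ are constant and $\Lambda\subset\Q\lambda$. As $h$ is real, $\bar\lambda\in\Lambda$, which forces $\bar\lambda=\pm\lambda$. After rescaling $x$ and $y$ by a common factor, we get
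\[
h=c_0+\sum_{k\in S}c_ke_k,\qquad c_k\ne0\ \text{ for }k\in S,
\]
with $S$ and $e_k$ as in (E) or (T). If instead $\Lambda=\{0\}$, then $h$ is a polynomial of some degree $r+1\ge2$, and we take $S$ and $e_k$ as in (P). In all cases, every translate of $h''$ lies in the span of the functions $e_k'$, $k\in S$.

\emph{Step 3: the form of the arcs.} Let $W$ be the orthogonal complement of $N_1$ in $V_1$, and let $\pi$ be the orthogonal projection onto $W$. Choose $y_1,\dots,y_s\in J$ such that the vectors $\beta'(y_l)$ span $V_2$. Since $W\cap V_2^\perp=\{0\}$, a vector in $W$ is a linear function of its products with these vectors. By \eqref{eq:LC},
\[
\pi(\alpha'(x))\cdot\beta'(y_l)=\alpha'(x)\cdot\beta'(y_l)=\tfrac12h''(x-y_l).
\]
Thus $\pi(\alpha'(x))=\sum_{k\in S}e_k'(x)a_k$ for some $a_k\in W\otimes\C$. The left-hand side is real and the $e_k'$ are linearly independent, so the $a_k$ satisfy the reality conditions of Definition~\ref{def:special}. Integrating, we obtain the form \eqref{eq:form} for $\alpha$, where $\xi(x)$ is the $N_1$-component of $\alpha(x)-\alpha(x_0)$. The same argument gives the form \eqref{eq:form} for $\beta$.

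\emph{Step 4: the remaining conditions.} Put $u(x)=\|\alpha(x)-o_2\|^2$ and $v(y)=\|\beta(y)-o_1\|^2$. By \eqref{eq:id} and \eqref{eq:cross},
\[
h(x-y)=u(x)+v(y)-\|o_1-o_2\|^2-2\sum_{j,k\in S}(a_j\cdot b_k)\,e_j(x)e_k(-y).
\]
Compare this with \eqref{eq:expP} or \eqref{eq:expE}. Applying $\partial_x\partial_y$, and using the linear independence of the products $e_j'(x)e_k'(-y)$, we see that the coefficients of $e_j(x)e_k(-y)$ agree. This gives the required conditions on $a_j\cdot b_k$.

After these terms are cancelled, we find in the polynomial case that $u(x)-h(x)+v(y)-h(-y)$ is constant, so $u(x)-h(x)$ and $v(y)-h(-y)$ are both constant. In the other two cases $u(x)+v(y)$ is constant, so $u$ and $v$ are constant. The arcs, and hence the curves, then lie on the required spheres.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $(\gamma_1,\gamma_2)$ have type \textup{(P)}, \textup{(E)}, or \textup{(T)}.
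\begin{enumerate}[label=(\alph*)]
\item The matrix $(a_j\cdot b_k)_{j,k\in S}$ is invertible, and $|S|=\dim V_i-\dim N_i$ for $i=1,2$.
\item If $N_i=\{0\}$, then either the type is \textup{(T)}, or the type is \textup{(P)} with $r=1$ and $\gamma_i$ is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $i=1$.

(a) In types (E) and (T) the matrix is diagonal, with nonzero diagonal entries. In type (P) its entries are zero for $j+k>r+1$ and nonzero for $j+k=r+1$. So it is invertible. Since $N_1$ is orthogonal to every $b_k$, the vectors $a_j$ are linearly independent modulo $N_1\otimes\C$. Together with $N_1$ they span $V_1\otimes\C$, because the vectors $\alpha'(x)$ span $V_1$.

(b) Here $\xi=0$, so $\alpha$ extends analytically to $\R$. In type (E) the extension is a nonconstant sum of real exponentials, so it is unbounded and cannot lie on a sphere. In type (P), the polynomial $\|\alpha(x)-o_2\|^2$ has degree $2r$ and differs from $h$ by a constant. Hence $2r=r+1$, so $r=1$ and $\dim V_1=1$.
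\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We begin with part (b). If the pair is special and not orthogonal, take arcs satisfying \eqref{eq:diff}, and shrink their domains so that they are injective. For small $\varepsilon>0$, the sets
\[
P_1=\{\alpha(x_0+j\varepsilon):1\le j\le m\},\qquad P_2=\{\beta(y_0+k\varepsilon):1\le k\le n\}
\]
span at most $m+n-1$ distances, one for each value of $j-k$.

If the pair is orthogonal, choose $o_i\in\gamma_i$. By \eqref{eq:id}, we have $\|p-q\|^2=u(p)+v(q)$ on $\gamma_1\times\gamma_2$, for some polynomials $u,v$. If $u$ is nonconstant on $\gamma_1$, then its values fill an interval, and we choose $P_1$ so that they form an arithmetic progression with a small difference $\varepsilon$. If $u$ is constant on $\gamma_1$, we choose $P_1$ arbitrarily. We choose $P_2$ in the same way, with the same $\varepsilon$. Again there are at most $m+n-1$ distances.

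We turn to part (a). The affine hull of $\gamma_i$ has dimension at most $\delta$. Indeed, otherwise some hyperplane would contain $\delta+1$ points of $\gamma_i$ without containing $\gamma_i$. Passing to an affine subspace that contains both curves, we may assume that $d\le2\delta+1$. Thus all the constants below depend only on $\delta$. Assume that the pair is not special, so that in particular $V_1\not\perp V_2$, and assume that $m\le n$.

Choose $q,q'\in\gamma_2$ with $q-q'\notin V_1^\perp$. The bisecting hyperplane of $q$ and $q'$ does not contain $\gamma_1$, so it contains at most $\delta$ points of $\gamma_1$. As $m>\delta$, some $p\in P_1$ lies outside it. No sphere centered at $p$ contains $\gamma_2$, so $p$ determines at least $n/(2\delta)$ distances to $P_2$. This proves the bound when $m$ is at most any given constant. We may therefore assume that $m$ and $n$ are large in terms of $\delta$.

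By (S4), there are injective arcs $\alpha:I\to\gamma_1$ and $\beta:J\to\gamma_2$ of bounded complexity such that $A=\alpha^{-1}(P_1)$ and $B=\beta^{-1}(P_2)$ have sizes $\Omega(m)$ and $\Omega(n)$. The function
\[
f(x,y)=\|\alpha(x)-\beta(y)\|^2
\]
is analytic and has bounded complexity. Its mixed derivative $-2\alpha'(x)\cdot\beta'(y)$ is not identically zero, since $V_1\not\perp V_2$. Hence $f_1,f_2\not\equiv0$, and Theorem~\ref{thm:2cases} applies.

\paragraph{Case 1: $f$ satisfies property (a) of Theorem~\ref{thm:2cases}.} The set $f(A\times B)$ consists of squared distances spanned by $P_1\times P_2$, and it has size $\Omega(m^{3/4}n^{3/4})$, as required.

\paragraph{Case 2: $f$ satisfies property (b) of Theorem~\ref{thm:2cases}.} The arcs $\alpha\circ\varphi^{-1}$ and $\beta\circ\psi^{-1}$ satisfy \eqref{eq:diff}. By Proposition~\ref{prop:diff} the pair is special, contrary to our assumption. \hfill$\square$

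\section{Proofs of Theorems~\ref{thm:span} and~\ref{thm:three}}\label{sec:cons}

\subsection{Proof of Theorem~\ref{thm:span}}
(a) We show that in a special pair, $\gamma_1$ lies in a quadric surface. The same then holds for $\gamma_2$ by symmetry. In the orthogonal type $\gamma_1$ lies in a hyperplane, and in types (E) and (T) it lies on a sphere. In type (P), we have
\[
(\alpha(x)-o_1)\cdot b_k=\sum_{j\in S}(a_j\cdot b_k)e_j(x).
\]
By Lemma~\ref{lem:rank}(a), there are affine functions $\ell_j$ on $\R^d$ with $\ell_j(\alpha(x))=x^j$ for $1\le j\le r$. Since $h$ has degree $r+1$, it follows that $\gamma_1$ lies in the zero set of
\[
\|p-o_2\|^2-c\,\ell_1(p)\ell_r(p)-\ell(p),
\]
for some constant $c$ and some affine function $\ell$. This polynomial is nonzero, because for $d\ge2$ a positive definite quadratic form is not a product of two real linear forms.

\medskip
(b) Here $V_1=V_2=\R^d$ and $N_1=N_2=\{0\}$. The pair is not orthogonal and neither curve is a line. By Lemma~\ref{lem:rank}, a special pair has type (T), with $\xi=\eta=0$ and $|S|=d$. The converse holds by definition. In type (T) both curves lie on spheres, and $|S|$ is even because $S=-S$ and $0\notin S$. If $d=2$, then $S=\{\pm k\}$, so $\gamma_1$ is an ellipse centered at $o_1$. It is also a circle centered at $o_2$, so $o_1=o_2$. As $\gamma_2$ is a circle centered at $o_1$, the circles are concentric.

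\medskip
(c) Write $d=2s$ with $s\ge2$. Let $\gamma_1,\gamma_2$ be the images of
\begin{equation}\label{eq:example}
\begin{aligned}
\alpha(x)&=(2\cos x,\ \sin x,\ \cos2x,\ \sin2x,\ \dots,\ \cos sx,\ \sin sx),\\
\beta(y)&=(\cos y,\ 2\sin y,\ \cos2y,\ \sin2y,\ \dots,\ \cos sy,\ \sin sy)+(0,0,\tfrac34,0,\dots,0).
\end{aligned}
\end{equation}
Each is the graph of a polynomial map over an ellipse, and hence an irreducible algebraic curve. Neither lies in a hyperplane, since the functions $1,\cos kx,\sin kx$ ($1\le k\le s$) are linearly independent. The first two coordinates contribute
\[
5+\tfrac32(\cos2x-\cos2y)-4\cos(x-y)
\]
to $\|\alpha(x)-\beta(y)\|^2$, and the next two contribute
\[
\tfrac9{16}-\tfrac32(\cos2x-\cos2y)+2-2\cos(2(x-y)).
\]
Therefore
\begin{equation}\label{eq:exdist}
\|\alpha(x)-\beta(y)\|^2=\tfrac{89}{16}-4\cos(x-y)+\sum_{k=2}^s\big(2-2\cos(k(x-y))\big),
\end{equation}
and the pair is special by Proposition~\ref{prop:diff}. In fact, taking $x,y\in\frac{2\pi}n\Z$ gives two $n$-point sets with at most $\lfloor n/2\rfloor+1$ distances.

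An algebraic helix has constant curvature. Put $M_j=\sum_{k=2}^sk^j$. At $x=0$ and at $x=\pi/2$ we have $\alpha'\cdot\alpha''=0$, so the curvature of $\gamma_1$ there is $\|\alpha''\|/\|\alpha'\|^2$. The two values are
\[
\frac{\sqrt{4+M_4}}{1+M_2}>\frac{\sqrt{1+M_4}}{4+M_2}.
\]
For $\gamma_2$ the same two values occur, in the opposite order. So neither curve is an algebraic helix. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:three}}
Let $(\gamma_1,\gamma_2)$ be a special pair in $\R^3$. If it is orthogonal, then $\dim V_1+\dim V_2\le3$, and we have (i). Otherwise, take arcs as in Definition~\ref{def:special}. By the first part of the proof of Proposition~\ref{prop:diff}, they satisfy \eqref{eq:diff} with a function $h$ that is analytic on $\R$.

\paragraph{Case 1: one of $N_1,N_2$ is zero.} Say $N_2=\{0\}$. Then $\eta=0$, so $\beta$ extends analytically to $\R$, and \eqref{eq:diff} holds for all real $y$. By Lemma~\ref{lem:rank}(b) there are two possibilities.

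If the type is (P), then $\beta$ traces the whole line $\gamma_2$. The squared distance from $\alpha(x)$ to this line is $\min h$, which does not depend on $x$. This gives (ii).

If the type is (T), then $|S|=\dim V_2$ is even, so $|S|=2$ and $\beta$ traces an ellipse. This ellipse lies on a sphere, so it is a circle, say of radius $R$. Suppose that $\alpha(x)$ is at distance $z$ from the plane of the circle and at distance $w$ from its axis. Its largest and smallest squared distances to the circle are
\[
z^2+(w+R)^2=\max h,\qquad z^2+(w-R)^2=\min h.
\]
Hence $w$ and $z$ are constant, which gives (iii).

\paragraph{Case 2: both $N_1$ and $N_2$ are nonzero.} We have $N_1\subset V_2^\perp$ and $\dim V_2=|S|+\dim N_2\ge2$, and likewise with the indices interchanged. Hence $|S|=1$, both $V_i$ are planes, $N_1=V_2^\perp$, and $N_2=V_1^\perp$. As $N_1\perp N_2$, the planes of the two curves are perpendicular. Choose coordinates in which the points of $\gamma_1$ have the form $(s,\sigma,0)$ and those of $\gamma_2$ have the form $(t,0,\tau)$. The squared distance is then
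\[
(s-t)^2+\sigma^2+\tau^2.
\]
Since $|S|=1$, the type is (E) or (P).

In type (E), $\gamma_1$ is a circle, centered at the orthogonal projection of $o_2$ onto its plane. By \eqref{eq:form}, $o_2$ lies in the plane of $\gamma_2$, and hence so does this projection. The same holds with the indices interchanged, which gives (iv).

In type (P), $h$ is quadratic. Also $s$ and $t$ are affine functions of $x$ and $y$, and they are nonconstant because $a_1\cdot b_1\neq0$. So the squared distance is a quadratic polynomial in a linear form in $s,t$. Since $\sigma$ depends only on $s$ and $\tau$ only on $t$, its mixed term is $-2st$. Thus, for some $\rho\ne0$ and some $b,c$,
\begin{equation}\label{eq:conic}
(s-t)^2+\sigma^2+\tau^2=\rho^{-1}(\rho s-t)^2+b(\rho s-t)+c.
\end{equation}
Separating the variables gives (v).

\medskip
Conversely, the pairs in (i) are orthogonal. For the other pairs, when they are not orthogonal, we verify \eqref{eq:diff}. In (ii), we parameterize by the coordinate along the line, and in (iii) by the angle about the axis. In (iv), the squared distance is a constant minus $2(s-s_0)(t-t_0)$, where $(t_0,0,0)$ and $(s_0,0,0)$ are the centers of $\gamma_1$ and $\gamma_2$. Here we take $s-s_0=\pm e^x$ and $t-t_0=\pm e^{-y}$. In (v), identity \eqref{eq:conic} holds with $c=c_1+c_2$, and we take $x=\rho s$ and $y=t$. \hfill$\square$

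\section{Discussion}\label{sec:disc}
In higher dimensions there are many more special pairs than in $\R^3$. For instance, let $h$ be any real polynomial of degree $r+1\ge2$, and choose $a_j,b_k\in\R^r$ with $-2a_j\cdot b_k=h^{(j+k)}(0)$. Put $a(x)=\sum_j a_jx^j/j!$ and $b(y)=\sum_k b_k(-y)^k/k!$. For a large constant $K$ and small $|x|,|y|$, consider the arcs
\[
\Big(a(x),\ \sqrt{K+h(x)-\|a(x)\|^2},\ 0\Big),\qquad\Big(b(y),\ 0,\ \sqrt{K+h(-y)-\|b(y)\|^2}\Big).
\]
They lie on algebraic curves in $\R^{r+2}$, and by \eqref{eq:expP} their squared distance is $h(x-y)$ plus a constant.

Baer-Erenfeld and Raz also conjectured~\cite[Conjecture 4.2]{BER} that a realization of $K_{m,n}$ in $\R^d$ is rigid whenever each of its two parts affinely spans $\R^d$. In the plane, Dixon's second mechanism is an exception with $m=n=4$ (see~\cite{KO}). The curves \eqref{eq:example} give exceptions for every even $d\ge4$ and all $m,n\ge d+1$. Choose affinely spanning sets of distinct points $\{\alpha(x_j)\}$ and $\{\beta(y_k)\}$, and add the same number $\theta$ to all the parameters. By \eqref{eq:exdist}, the edge lengths do not change. However,
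\[
\|\alpha(x_1+\theta)-\alpha(x_2+\theta)\|^2=\text{const}+3\big(\cos(x_1+\theta)-\cos(x_2+\theta)\big)^2
\]
is a nonconstant analytic function of $\theta$, so the framework is not rigid.

The main remaining problem is to find the correct exponent in Theorem~\ref{thm:main}(a). For $m=n$, the bound cannot be replaced by $\Omega(n^{2-\varepsilon})$ for every $\varepsilon>0$. Indeed, the parabolas $(x,\pm\sqrt x,0)$ and $(y,0,\pm\sqrt y)$ open in the same direction, so by Theorem~\ref{thm:three} they do not form a special pair. Their squared distance is $x+y+(x-y)^2$. Pohoata~\cite{Poh} constructed arbitrarily large sets $A\subset\R$ such that this polynomial takes at most $|A|^{2-c}$ values on $A\times A$, for an absolute constant $c>0$. Translating $A$ to the positive half-line does not change the number of values. Thus the optimal exponent lies between $3/2$ and $2-c$, and we do not know whether it exceeds $3/2$. When $n\ge m^3$, our bound is no better than the trivial one; see Bays and Zou~\cite{BZ} for expansion results in such very unbalanced ranges.

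\end{document}
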